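\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bt}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\iEnd}{\underline{\operatorname{End}}}

\begin{document}

\title[Exceptional Virasoro extensions from Dynkin diagrams]
{Exceptional extensions of Virasoro vertex operator algebras from Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

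\begin{abstract}
The extensions of $L(c_{p,q},0)$ of types $E_6$ ($p=12$) and $E_8$ ($p=30$)
are constructed directly from the Dynkin diagrams and are shown to be unique.
This gives a short proof of the theorems of Ai, Dong and Lin, and removes their
hypothesis $q\equiv\pm1\pmod p$.
\end{abstract}
\maketitle

\section{Introduction}

Modular invariance severely restricts the partition function of a rational
conformal field theory. For the Virasoro minimal models the possibilities were
listed in \cite{CIZ}, \cite{Ka}, and they are labelled by pairs of Dynkin
diagrams. A strongly rational extension of a rational Virasoro vertex operator
algebra yields a member of this list \cite{DLN}. One would like to know which
members arise in this way, and from how many extensions.

For the unitary models this was answered in \cite{KL} for conformal nets and in
\cite{DL} for vertex operator algebras. Ai, Dong and Lin \cite{ADL} went beyond
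the unitary case. They proved the existence and uniqueness of the extensions of
$L(c_{p,q},0)$ of type $E_6$ for $p=12$ and of type $E_8$ for $p=30$, provided
that $q\equiv\pm1\pmod p$. Their proof starts from the four exceptional unitary
extensions of \cite{DL} and passes from $q$ to $q+p$ by a decomposition theorem
of \cite{BFL}. Uniqueness takes a second induction, which compares four-point
functions.

In this paper the same statements are proved for every $q$ coprime to $p$ (see
Theorems \ref{existence} and \ref{uniqueness}). The proof needs no induction on
$q$, no previously constructed extension, and no conformal embedding or coset.
The modules $L(c_{p,q},h^{p,q}_{1,s})$ form a Temperley--Lieb category, which
acts on the Dynkin diagram in exactly one way. The end of a longest leg gives
an associative algebra $A$ with the required underlying module. Conversely, the
first two summands of a candidate extension already determine the diagram, and
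this gives uniqueness. It remains to see that $A$ is commutative. Its second
summand commutes with itself because certain conformal weights are even, and
the uniqueness argument shows that this summand generates $A$.

Much of this method has earlier sources. Lemma \ref{TL} is a case of the
results of \cite{FK}, \cite{KW}, and Lemma \ref{tree}, with its proof, is due
to Etingof and Ostrik \cite{EO}. Both are short and are proved below. The
correspondence between algebras and Dynkin diagrams for $\mathfrak{sl}_2$ goes
back to Ocneanu and was developed in \cite{KO}, \cite{O}, where the algebras of
types $E_6$ and $E_8$ come from conformal embeddings. The closest earlier
argument is that of Kawahigashi and Longo \cite{KL}. They use the same family
of modules for unitary nets, and deduce locality from a criterion involving the
modular invariant. The parity rule of Lemma \ref{parity} is familiar from
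operator product expansions, and the reduction of $E_6$ and $E_8$ to one
generator is a theme of \cite{Bi}. Our contribution is to combine parity with
uniqueness into a direct proof of commutativity, which is insensitive to $q$.
Candidate structure constants for all coprime $p,q$ were recently found
numerically in \cite{LQY}.

The rest of the paper has three sections. Section 2 states the general results
that we quote, Section 3 constructs the extensions, and Section 4 deduces their
uniqueness.

\section{Preliminaries}

\subsection{Extensions and algebras}
A vertex operator algebra $V$ is \emph{strongly rational} if it is simple,
self-dual, of CFT type, rational and $C_2$-cofinite. These are the conditions
(i) and (ii) of \cite{ADL}. An \emph{extension} of $V$ is a vertex operator
algebra containing $V$ as a subalgebra with the same conformal vector.

Let $V$ be strongly rational. Its modules form a modular tensor category
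$\Rep V$ \cite{H}, with tensor product $\bt$, braiding $\cR$ and categorical
dimension $\dim$. Morphisms $M^1\bt M^2\to M^3$ are the same as intertwining
operators $\Y$, and composition with $\cR$ replaces $\Y$ by
\begin{equation}\label{skew}
\Y^t(u,z)v=e^{zL(-1)}\Y(v,e^{\pi i}z)u .
\end{equation}
Algebras in $\Rep V$ are associative and unital. An algebra with multiplication
$\mu$ is \emph{commutative} if $\mu\circ\cR=\mu$. If $B$ is an algebra in a
fusion subcategory $\cC$, then $\cC_B$ denotes the left $\cC$-module category
of right $B$-modules in $\cC$.

\begin{theorem}\label{general}
Let $B$ be a $V$-module with integral weights which contains $V$ with
multiplicity one.
\begin{enumerate}
\item \cite[Theorem 3.2, Remark 3.3]{HKL} The structures of an extension of $V$
on the module $B$ correspond to the commutative algebra structures on $B$ with
unit $V\subset B$. The vertex operator is the intertwining operator defined by
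the multiplication.
\item \cite[Theorem 3.3]{KO} If $B$ is such a commutative algebra, the pairing
$B\bt B\to B\to V$ is nondegenerate and $\dim B\neq0$, then $\cC_B$ is
semisimple for every fusion subcategory $\cC$ containing $B$.
\item \cite[Theorem 1.2(1)]{Mc} If $B$ is a simple extension of $V$ of CFT type
and $\dim B\ne0$, then $B$ is strongly rational.
\end{enumerate}
\end{theorem}

None of these statements requires the irreducible $V$-modules to have
nonnegative weights.

An object $m$ of a semisimple $\cC$-module category $\cM$ has an \emph{internal
endomorphism algebra} $\iEnd(m)$ in $\cC$ (see \cite{O},
\cite[Section 7.9]{EGNO}). It is defined by natural isomorphisms
\[
\Hom_{\cC}(W,\iEnd(m))\cong\Hom_{\cM}(W\bt m,m),\qquad f\mapsto\hat f,
\]
under which $\mu\circ(f\bt g)$ corresponds to $\hat f\circ(\id\bt\hat g)$. It is
preserved by equivalences of module categories, and $\iEnd(B)\cong B$ as
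algebras when $\cM=\cC_B$.

\subsection{Modular invariants}
Let $M^0=V,M^1,\dots,M^l$ be the irreducible $V$-modules. A \emph{modular
invariant} of $V$ is a matrix $Z$ of nonnegative integers with $Z_{00}=1$ which
commutes with the action of $SL(2,\mathbb Z)$ on the trace functions of the
$M^a$.

\begin{theorem}[\cite{DLN}]\label{dln}
If $U$ is a strongly rational extension of $V$, then
$Z_{ab}=\sum_M[M:M^a]\,[M:M^b]$, summed over the irreducible $U$-modules $M$,
is a modular invariant of $V$.
\end{theorem}

This matrix is the modular invariant \emph{associated to} $U$.

\subsection{Temperley--Lieb categories and Dynkin diagrams}
Define polynomials by $P_0=1$, $P_1=t$ and $P_{n+1}=tP_n-P_{n-1}$, so that
\[
P_n(2\cos\phi)=\frac{\sin((n+1)\phi)}{\sin\phi}.
\]
Let $\delta=2\cos(\pi j/p)$ with $p\geq3$ and $\gcd(j,p)=1$. Let $\cT_\delta$
be the semisimple quotient of the Temperley--Lieb category with loop value
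$\delta$. Its simple objects are the Jones--Wenzl idempotents
$f_0,\dots,f_{p-2}$. It has the following universal property
\cite[Chapter XII]{T}, \cite[Theorem 2.3]{EO}.

\begin{theorem}\label{universal}
Let $\cD$ be a multifusion category. Up to isomorphism, tensor functors
$\cT_\delta\to\cD$ correspond to triples $(W,\alpha,\beta)$, where $W$ is an
object of $\cD$ and $\alpha:\mathbf 1\to W\otimes W$,
$\beta:W\otimes W\to\mathbf 1$ satisfy the two zigzag identities, such that
\[
\beta\circ\alpha=\delta\cdot\id,\qquad P_{p-1}([W])=0 .
\]
The functor sends $f_n$ to an object of class $P_n([W])$ in the Grothendieck
ring.
\end{theorem}

In \cite{EO} the last condition says that $f_{p-1}$ acts as zero. This is
equivalent to ours, since by the Jones--Wenzl recursion the image of $f_n$ has
class $P_n([W])$ for all $n\le p-1$.

We also use two classical facts \cite[Section 1.4]{GHJ}. A finite connected
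graph without loops whose adjacency matrix has norm less than $2$ is a Dynkin
diagram of type $A$, $D$ or $E$. If $h$ is its Coxeter number, then all
eigenvalues have the form $2\cos(\pi l/h)$ with $0<l<h$, and the largest is
$2\cos(\pi/h)$.

\section{Exceptional extensions of Virasoro vertex operator algebras}

\subsection{Modules and modular invariants of Virasoro vertex operator algebras}
For coprime $p,q\ge2$ put
\[
c_{p,q}=1-\frac{6(p-q)^2}{pq},\qquad
h^{p,q}_{r,s}=\frac{(rp-sq)^2-(p-q)^2}{4pq}.
\]
The vertex operator algebra $V=L(c_{p,q},0)$ is strongly rational \cite{W},
\cite{DLM}. From now on $p=12$ or $30$. Thus $q$ is odd, with $q\ge5$ or
$q\ge7$ respectively. Set
\[
X_n=L(c_{p,q},h^{p,q}_{1,n+1})\quad(0\le n\le p-2),\qquad X=X_1 .
\]
These modules are irreducible, self-dual and pairwise nonisomorphic. The lowest
weight of $X_n$ is $n(n+2)q/4p-n/2$. By \cite{W},
\begin{equation}\label{fusion}
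X_a\bt X_b\cong X_{|a-b|}\oplus X_{|a-b|+2}\oplus\dots\oplus
X_{\min(a+b,\,2p-4-a-b)} .
\end{equation}
So their direct sums form a fusion subcategory $\cC$ of $\Rep V$. We define a
Dynkin diagram $\Gamma$ with Coxeter number $p$, an integer $k$ and a
$V$-module $U$ by the following table.
\begin{equation}\label{table}
\begin{array}{c|c|c|l|l}
p&\Gamma&k&U&\text{lowest weights}\\ \hline
12&E_6&3&X_0\oplus X_6&0,\ q-3\\
30&E_8&5&X_0\oplus X_{10}\oplus X_{18}\oplus X_{28}&0,\ q-5,\ 3q-9,\ 7q-14
\end{array}
\end{equation}
The second summand of $U$ is $X_{2k}$. The longest legs of $\Gamma$ have $k-1$
edges, and we let $m$ be the end vertex of one of them.

The next result is used only to identify the modular invariant of the
extension, once the extension has been constructed.

\begin{theorem}[\cite{CIZ}, \cite{Ka}]\label{ciz}
The modular invariants of $V$ are those of types $(A_{q-1},A_{p-1})$,
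$(A_{q-1},D_{p/2+1})$ and $(A_{q-1},\Gamma)$. In the first two, the entry
indexed by $(X_0,X_{2k})$ is zero.
\end{theorem}

\subsection{The module category of the Dynkin diagram}

\begin{lemma}\label{TL}
There is a tensor equivalence $\cC\simeq\cT_\delta$, where $\delta$ is a Galois
conjugate of $2\cos(\pi/p)$. Every nonzero object of $\cC$ has nonzero
dimension.
\end{lemma}

\begin{proof}
By \eqref{fusion}, $P_n([X])=[X_n]$ for $n\le p-2$ and $P_{p-1}([X])=0$. Let
$d=\dim X$. Simple objects have nonzero dimension, so $P_n(d)\ne0$ for
$n\le p-2$, while $P_{p-1}(d)=0$. Hence $d=2\cos(\pi j/p)$ with $\gcd(j,p)=1$.
As $p$ is even, both $d$ and $-d$ are Galois conjugates of $2\cos(\pi/p)$. The
dimension of a nonzero object is therefore conjugate to a nonempty sum of the
positive numbers $P_n(2\cos(\pi/p))$, $n\le p-2$, and is not zero.

Since $X$ is self-dual, it has morphisms $\alpha,\beta$ satisfying the zigzag
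identities. Put $\delta=\beta\circ\alpha$. The left and right traces of $\id_X$
are $\lambda\delta$ and $\lambda^{-1}\delta$ for some scalar $\lambda$. Both
equal $d$, so $\delta=\pm d$. Theorem \ref{universal} now gives a tensor functor
$\cT_\delta\to\cC$ taking $f_n$ to $X_n$. It is bijective on simple objects,
and hence is an equivalence.
\end{proof}

The \emph{graph} of a semisimple $\cC$-module category has the simple objects
as vertices and adjacency matrix $G_{uv}=\dim\Hom(X\bt u,v)$. This matrix is
symmetric because $X$ is self-dual. The object $X_n$ acts on the Grothendieck
group as $P_n(G)$, and $P_{p-1}(G)=0$.

\begin{lemma}\label{tree}
There is a semisimple $\cC$-module category $\cM$ with graph $\Gamma$. It is
unique up to an equivalence which preserves the labelling of the vertices.
\end{lemma}

\begin{proof}
Let $I$ be the vertex set of $\Gamma$. A module category with simple objects
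labelled by $I$ is a tensor functor from $\cC\simeq\cT_\delta$ to
$I\times I$-graded vector spaces, that is, a triple $(W,\alpha,\beta)$ as in
Theorem \ref{universal}. Its graph is $\Gamma$ when $W_{uv}$ is a line for
adjacent $u,v$ and is zero otherwise. Then $P_{p-1}([W])=0$ holds
automatically, since $\Gamma$ has Coxeter number $p$.

Choose bases of these lines. The components of $\alpha$ and $\beta$ on
$W_{uv}\otimes W_{vu}$ become scalars $\alpha_{uv}$ and $\beta_{uv}$, and the
zigzag identities read $\alpha_{uv}\beta_{vu}=1$. A change of bases multiplies
$\beta_{uv}$ and $\beta_{vu}$ by an arbitrary common factor. So the triples are
classified by the ratios $y_{uv}=\beta_{uv}/\beta_{vu}$, subject to
\[
y_{uv}\,y_{vu}=1,\qquad \sum_{v\text{ adjacent to }u}y_{uv}=\delta .
\]
On a tree there is at most one solution: the equations at a leaf $u$ determine
$y_{uv}$ and $y_{vu}$, and we may then remove $u$ and continue.

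For existence, take the Perron--Frobenius eigenvector of $\Gamma$ with entries
in $\Q(\cos(\pi/p))$. A Galois conjugate of it is an eigenvector $(r_u)$ with
eigenvalue $\delta$ and no zero entry. Then $y_{uv}=r_v/r_u$ is a solution.
\end{proof}

\subsection{The algebra of the end vertex}
Put $A=\iEnd(m)$, formed in $\cM$. We shall consider algebras $B$ whose
underlying module is a submodule of $U$, with unit $X_0$. Call such an algebra
\emph{nondegenerate} if, for each $X_n\subset B$, the product
$X_n\bt X_n\to B$ has a nonzero component in $X_0$. The summands of $B$ are
self-dual and distinct, so this means that the pairing $B\bt B\to X_0$ is
nondegenerate. The property clearly passes to subalgebras.

\begin{lemma}\label{object}
The underlying module of $A$ is $U$, and $A$ is nondegenerate.
\end{lemma}

\begin{proof}
The multiplicity of $X_n$ in $A$ is $P_n(G)_{mm}$, where $G$ is the adjacency
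matrix of $\Gamma$. We have $\sum_nP_n(G)t^n=(1-tG+t^2)^{-1}$. The determinant
of $1-tG+t^2$ is the Coxeter polynomial of $\Gamma$ in $x=t^2$, and deleting
$m$ turns $E_6$ into $D_5$ and $E_8$ into $E_7$. By Cramer's rule,
$\sum_nP_n(G)_{mm}t^n$ equals
\begin{align*}
\frac{(1+x)(1+x^4)}{(1+x+x^2)(1-x^2+x^4)}&\equiv1+x^3 \pmod{x^6}
&&\text{for }E_6,\\
\frac{(1+x)(1-x^3+x^6)}{1+x-x^3-x^4-x^5+x^7+x^8}
&=\frac{(1+x^5)(1+x^9)}{1+x^{15}}\\
&\equiv1+x^5+x^9+x^{14}\pmod{x^{15}}&&\text{for }E_8 .
\end{align*}
Thus $A\cong U$ as a module.

Let $f:X_n\to A$ be an inclusion and let $\alpha_n:X_0\to X_n\bt X_n$ be a
coevaluation. The morphism $\mu\circ(f\bt f)\circ\alpha_n:X_0\to A$ corresponds
to the composite
\[
m\xrightarrow{\ (\id\bt\hat f)\circ(\alpha_n\bt\id)\ }X_n\bt m
\xrightarrow{\ \hat f\ }m .
\]
The first arrow is adjoint to $\hat f$, so both arrows are nonzero. As $m$
occurs exactly once in $X_n\bt m$, the composite is nonzero.
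\end{proof}

The following proposition is used for both existence and uniqueness.

\begin{proposition}\label{recognize}
Let $B$ be a nondegenerate commutative algebra whose underlying module
satisfies $X_0\oplus X_{2k}\subset B\subset U$. Then $B\cong A$ as algebras.
\end{proposition}

\begin{proof}
By Theorem \ref{general}(2) and Lemma \ref{TL}, $\cC_B$ is semisimple. Let
$\Gamma'$ be its graph. Every simple $B$-module is a summand of some
$m_a=X_a\bt B$, so $\Gamma'$ is finite and connected. The labels of the $X_n$
in $m_a$ all have the parity of $a$, and $X$ changes this parity, so $\Gamma'$
has no loops. Its adjacency matrix is annihilated by $P_{p-1}$, whose roots are
$2\cos(\pi l/p)$, $0<l<p$. Hence $\Gamma'$ is a Dynkin diagram whose Coxeter
number divides $p$.

For $0\le a,b\le k$ we have
\[
\Hom_B(m_a,m_b)\cong\Hom(X_a,X_b\bt B)\cong\Hom(X_a\bt X_b,B).
\]
By \eqref{fusion}, this space has dimension $0$ if $a\ne b$, dimension $1$ if
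$a=b<k$, and dimension $2$ if $a=b=k$. So $m_0,\dots,m_{k-1}$ are distinct
vertices, and $m_k$ is the sum of two further distinct vertices. Moreover
$X\bt m_0=m_1$, and $X\bt m_a\cong m_{a-1}\oplus m_{a+1}$ for $0<a<k$. Thus
$m_{k-1}$ is trivalent, and $m_0$ is the end of a leg with $k-1$ edges.

The diagrams with a leg of two edges are $D_5,E_6,E_7,E_8$, with Coxeter
numbers $8,12,18,30$. Those with a leg of four edges are $D_7,E_8$, with
Coxeter numbers $12,30$. In each case only $\Gamma$ has Coxeter number dividing
$p$, so there is an isomorphism $\Gamma'\to\Gamma$ taking $m_0$ to $m$. By
Lemma \ref{tree} it comes from an equivalence $\cC_B\simeq\cM$. Therefore
$B\cong\iEnd(m_0)\cong\iEnd(m)=A$.
\end{proof}

\subsection{The extensions of types $E_6$ and $E_8$}
Commutativity of $A$ will come from the following observation.

\begin{lemma}\label{parity}
Let $M$ and $M'$ be irreducible $V$-modules whose lowest weights $h$ and $h'$
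are integers, with $h'$ even. Then $\varphi\circ\cR=\varphi$ for every morphism
$\varphi:M\bt M\to M'$.
\end{lemma}

\begin{proof}
Let $\Y$ be the intertwining operator of $\varphi$. Let $v$ and $v'$ be lowest
weight vectors of $M$ and of the contragredient of $M'$. Then
$\langle v',\Y(v,z)v\rangle=\lambda z^{h'-2h}$ for a scalar $\lambda$. Since
$L(1)v'=0$ and $h'-2h$ is even, \eqref{skew} shows that $\Y^t$ has the same
matrix coefficient. So this coefficient vanishes for $\Y_0=\Y-\Y^t$. The
vectors $v$ and $v'$ generate their modules over the Virasoro algebra, and
\[
[L(n),\Y_0(v,z)]=z^n\Bigl(z\frac{d}{dz}+(n+1)h\Bigr)\Y_0(v,z).
\]
It follows that $\Y_0(v,z)=0$. By the Jacobi identity, the vectors $u$ with
$\Y_0(u,z)=0$ form a submodule of $M$. Hence $\Y_0=0$.
\end{proof}

\begin{proposition}\label{commutative}
The algebra $A$ is commutative.
\end{proposition}

\begin{proof}
Let $N=X_{2k}\subset A$, and let $\mu_n:N^{\bt n}\to A$ be the $n$-fold
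product. By \eqref{fusion}, the only summands of $A$ which occur in $N\bt N$
are $X_0,X_6$ if $p=12$ and $X_0,X_{10},X_{18}$ if $p=30$. Since $q$ is odd,
\eqref{table} shows that their lowest weights are all even. Lemma \ref{parity}
gives $\mu_2\circ\cR=\mu_2$.

By associativity, $\mu_n$ is unchanged when two adjacent factors are braided.
The braiding of $N^{\bt a}$ with $N^{\bt b}$ is a product of such elementary
braidings, so
\[
\mu\circ\cR\circ(\mu_a\bt\mu_b)=\mu_{a+b}\circ\cR_{N^{\bt a},N^{\bt b}}
=\mu_{a+b}=\mu\circ(\mu_a\bt\mu_b).
\]
Thus the subalgebra $B=\sum_{n\ge0}\operatorname{im}\mu_n$ generated by $N$ is
commutative. It contains $X_0\oplus N$ and is nondegenerate by Lemma
\ref{object}. Proposition \ref{recognize} gives $B\cong A$, and hence $B=A$.
\end{proof}

\begin{theorem}\label{existence}
Let $q\ge2$ be coprime to $p$.
\begin{enumerate}
\item If $p=12$, the module $L(c_{p,q},0)\oplus L(c_{p,q},h^{p,q}_{1,7})$ has
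the structure of a strongly rational extension of $L(c_{p,q},0)$. The
associated modular invariant is of type $(A_{q-1},E_6)$.
\item If $p=30$, the module
\[
L(c_{p,q},0)\oplus L(c_{p,q},h^{p,q}_{1,11})\oplus
L(c_{p,q},h^{p,q}_{1,19})\oplus L(c_{p,q},h^{p,q}_{1,29})
\]
has the structure of a strongly rational extension of $L(c_{p,q},0)$. The
associated modular invariant is of type $(A_{q-1},E_8)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The module in question is $U$. By Lemma \ref{object}, Proposition
\ref{commutative} and Theorem \ref{general}(1), the algebra $A$ makes $U$ an
extension of $V$. It is of CFT type, because the summands other than $X_0$ have
positive lowest weights. A nonzero ideal contains some $X_n$, and then contains
$X_0$ by nondegeneracy. So $U$ is simple. Since $\dim U\ne0$ by Lemma \ref{TL},
Theorem \ref{general}(3) shows that $U$ is strongly rational.

In the associated modular invariant, the term $M=U$ of Theorem \ref{dln}
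contributes $1$ to the entry indexed by $(X_0,X_{2k})$. By Theorem \ref{ciz}
its type is $(A_{q-1},\Gamma)$.
\end{proof}

\section{Uniqueness of the exceptional extensions}

Uniqueness is now a second application of Proposition \ref{recognize}.

\begin{theorem}\label{uniqueness}
In both cases of Theorem \ref{existence}, any two structures of a simple
extension of $L(c_{p,q},0)$ on the given module are isomorphic, by an
isomorphism which is the identity on $L(c_{p,q},0)$. In particular, the
strongly rational extension is unique.
\end{theorem}

\begin{proof}
By Theorem \ref{general}(1), such a structure is a commutative algebra $B$ with
underlying module $U$. Let $X_n\subset B$. The image of the product
$B\bt X_n\to B$ is a nonzero ideal, so it contains $X_0$. By \eqref{fusion},
$X_0$ occurs in $X_a\bt X_n$ only when $a=n$. Hence $B$ is nondegenerate, and
$B\cong A$ by Proposition \ref{recognize}. An isomorphism of algebras is a
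$V$-module isomorphism which preserves the unit and the multiplication. It
therefore fixes $V$ and intertwines the vertex operators.
\end{proof}

\begin{remark}
We have $c_{p,q}=c_{q,p}$ and $h^{p,q}_{r,s}=h^{q,p}_{s,r}$. So Theorems
\ref{existence} and \ref{uniqueness} also give the extensions of types
$(E_6,A_{p-1})$ and $(E_8,A_{p-1})$, where the second parameter is $12$ or
$30$. The case $q\equiv-1\pmod p$ is
\cite[Theorems 3.9, 3.11, 4.1, 4.3]{ADL}. After exchanging $p$ and $q$, the
case $q\equiv1\pmod p$ is \cite[Theorems 3.10, 3.12, 4.2, 4.4]{ADL}.
\end{remark}

\end{document}
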